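\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[]{The Large Sieve, Ingham's Inequalities and their Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Suppose the real numbers $\lambda_r$ are at distance at least 1 from each other and let $A(x)$, $B(x)$ be the best constants in
$$ A(x) \sum |a_r|^2 \leq \int_0^x \Big| \sum a_r e^{2\pi i \lambda_r t} \Big|^2 dt \leq B(x) \sum |a_r|^2.$$
The upper bound is the large sieve inequality. Selberg and Montgomery \& Vaughan proved $x-1 \leq A(x) \leq B(x) \leq x+1$, and $B(x) = x+1$ when $x$ is an integer. We determine both constants for a set of $x$ of density one:
$$ A(x) = x - \frac{x}{\lceil x \rceil} \qquad \mbox{and} \qquad B(x) = x + \frac{x}{\lceil x \rceil}$$
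unless $x$ lies in a short window to the right of an integer. These windows are really there: the formulas fail when the fractional part of $x$ drops below $(c_*+o(1))/\sqrt{x}$, where $c_* = 0.4969\dots$ is explicit, and they hold above it. We also prove $B(x) = 1 + (\pi^2/(9\sqrt{3}) + o(1))x^3$ as $x \rightarrow 0$; Bombieri \& Davenport had placed this coefficient between $1/12$ and $270$.
\end{abstract}
\maketitle

\section{Introduction and Motivation}

How far from orthogonal can exponentials be if all we know is that their frequencies keep a certain distance? We write $e(y) = e^{2\pi i y}$ and $\|a\|^2 = \sum |a_r|^2$, and call a set $\delta$-separated if any two of its points are at distance at least $\delta$.
\begin{quote}
\textbf{Question.} Given $x>0$, what are the best $A(x)$ and $B(x)$ such that
$$ A(x) \|a\|^2 \leq \int_0^x \Big| \sum_r a_r e(\lambda_r t) \Big|^2 dt \leq B(x) \|a\|^2$$
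for all finite $1$-separated sets $\{\lambda_r\} \subset \mathbb{R}$ and all $a_r \in \mathbb{C}$?
\end{quote}
By scaling, the constants for $\delta$-separated sets and intervals of length $T$ are then $\delta^{-1}A(\delta T)$ and $\delta^{-1}B(\delta T)$. Inequalities of this type go back to Ingham \cite{ingham} and are a basic tool in control theory (see \cite{jaming}). In number theory, the upper bound is the large sieve inequality
\begin{equation} \label{sieve}
\sum_{r} \Big| \sum_{n=1}^N c_n e(n \alpha_r) \Big|^2 \leq \Delta \sum_{n=1}^N |c_n|^2, \qquad \{\alpha_r\} \subset \mathbb{R}/\mathbb{Z} \quad \delta\mbox{-separated}.
\end{equation}
In signal processing, the two bounds describe the extreme singular values of a Vandermonde matrix (see \cite{aubel, moitra}).

The constant $\Delta$ was improved in rapid succession by Davenport \& Halberstam \cite{dh}, Gallagher \cite{gallagher}, Bombieri \& Davenport \cite{bd} and Montgomery \& Vaughan \cite{mv1}, until Selberg \cite{selberg} and Cohen reached $\Delta = N-1+\delta^{-1}$; we refer to Montgomery \cite{montgomery} for the history. The continuous form of this result \cite{mv2, selberg, vaaler} is
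\begin{equation} \label{classical}
x - 1 \leq A(x) \leq B(x) \leq x+1.
\end{equation}
It is usually called best possible, and an arithmetic progression shows that $B(x) = x+1$ when $x$ is an integer. What happens for all the other $x$? Selberg's proof replaces the interval by a band-limited majorant, and for $x \notin \mathbb{N}$ his majorant is not the best one. The optimal one-sided approximations were found by Logan \cite{logan} (see also Donoho \& Logan \cite{donoho}) and Littmann \cite{littmann}. They improve \eqref{classical} slightly and exhaust the method. As far as we know, $B(x)$ has not been determined for any non-integer $x$, nor $A(x)$ for any non-integer $x>1$. We will see that the answer is almost always very simple, and that it is strictly better than what these optimal functions give.

\section{The Results}

\subsection{The Optimal Constants.} The main result says that one may round the separation up: frequencies at distance 1 behave no worse than frequencies at the larger distance $\lceil x \rceil /x$.

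\begin{theorem}[Optimal Constants] Let $k \geq 1$ be an integer and suppose
\begin{equation} \label{range}
0 < k - x < \max\left\{ \frac15, \, 1 - \frac{2}{\sqrt{k}} \right\}.
\end{equation}
Then
\begin{equation} \label{main}
A(x) = x - \frac{x}{k} \qquad \mbox{and} \qquad B(x) = x + \frac{x}{k}.
\end{equation}
\end{theorem}

This covers all of $[0,X]$ except for a set of measure $O(\sqrt{X})$. The gain over \eqref{classical} is less than $1/k$; the point is that nothing further can be gained. The discrete version reads as follows.

\begin{corollary} Let $0 < \delta \leq 1/2$ and let $\{\alpha_r\} \subset \mathbb{R}/\mathbb{Z}$ be $\delta$-separated. If $x = (N-1)\delta$ satisfies \eqref{range}, then the large sieve inequality \eqref{sieve} holds with
$$ \Delta = (N-1)\left(1 + \frac1k \right).$$
If $x = (N+1)\delta$ satisfies \eqref{range}, then
$$ \sum_{n=1}^N \Big| \sum_r a_r e(n\alpha_r) \Big|^2 \geq (N+1)\left(1 - \frac1k\right) \|a\|^2.$$
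\end{corollary}

The constants are attained by $(N \mp 1)/k$ equally spaced points whenever this number is an integer. The proof of Theorem 1 rests on three observations:
\begin{enumerate}
\item a sharp majorant has to touch the characteristic function on the lattice dual to the extremal progression, which is too many conditions for the usual bandwidth;
\item doubling the bandwidth makes room for them, and it only creates interactions between \emph{neighboring} frequencies;
\item these interactions cost nothing if they are strongest at the spacing of the extremal progression.
\end{enumerate}
The use of majorants is Selberg's. Certifying a lattice by a function that interpolates on it, and trading a support condition for an inequality, are familiar from linear programming bounds \cite{cohn}.

\subsection{The Transition.} A restriction like \eqref{range} is needed, and we can say exactly where the formula stops being true. Let
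$$ \gamma(\xi) = \frac{\sin^2 \pi \xi}{\xi(1-\xi)}, \qquad G = \int_0^1 \gamma(\xi)\, d\xi, \qquad c_* = \frac{\sqrt{G}}{\pi} = 0.4969\dots$$

\begin{theorem}[Sharp Threshold] Let $\varepsilon > 0$, let $k \geq k_0(\varepsilon)$ be an integer and let $x = k-1+\theta$ with $0 < \theta < 1$. If $\theta \geq (c_* + \varepsilon)/\sqrt{k}$, then \eqref{main} holds. If $\theta \leq (c_* - \varepsilon)/\sqrt{k}$, then
$$ A(x) < x - \frac{x}{k} \qquad \mbox{and} \qquad B(x) > x + \frac{x}{k}.$$
\end{theorem}

Below the threshold, the progression loses to a progression with defects: every so often one gap is shortened to about the minimal length, and the surrounding points move a little to accommodate it.

\subsection{Short Intervals.} There is also a window next to $0$. Bombieri \& Davenport \cite{bd} proved that \eqref{sieve} holds with $\Delta = \delta^{-1}(1 + 270 N^3\delta^3)$ when $N\delta \leq 1/4$, and that the coefficient cannot be smaller than $1/12$. Its asymptotically sharp value is $0.633\dots$

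\begin{theorem}[The Bombieri--Davenport Term] As $x \rightarrow 0$,
$$ B(x) = 1 + \frac{\pi^2}{9\sqrt{3}}\, x^3 + O(x^{10/3}).$$
In particular, \eqref{sieve} holds with $\Delta = \delta^{-1}\big(1 + (\pi^2/(9\sqrt3) + o(1))N^3\delta^3\big)$ as $N\delta \rightarrow 0$, and this is false for any smaller coefficient.
\end{theorem}

\subsection{Open Problems.} We do not determine $A$ and $B$ inside the windows.
\begin{enumerate}
\item What happens there? Are the extremal sets periodic, and how does the density of defects depend on $x$?
\item What is the smallest $x_1$ such that $B(x) = 2x$ on $[x_1,1]$? Theorem 1 and the trivial bound $B \geq 1$ give $1/2 \leq x_1 \leq 4/5$.
\item Can the separation also be rounded up for cubes in higher dimensions? Our argument uses that a point has only two neighbors.
\end{enumerate}

\section{Proofs}

We start with examples, then derive an identity for the deficit in the inequalities, and deduce Theorem 1 from it. The same identity is used in \S 4.

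\subsection{Periodic Sets.}

\begin{lemma} \label{periodic} Suppose $\{\lambda_1, \dots, \lambda_n\} + \ell \mathbb{Z}$ is $\delta$-separated, the $\lambda_r$ being distinct modulo $\ell$. Let $f(t) = \sum_{r=1}^n a_r e(\lambda_r t)$ and let $I$ be an interval of length $T$ with no endpoint in $\ell^{-1}\mathbb{Z}$. Then
$$ \delta^{-1} A(\delta T) \|a\|^2 \leq \frac{1}{\ell} \sum_{j/\ell \in I} |f(j/\ell)|^2 \leq \delta^{-1} B(\delta T) \|a\|^2.$$
\end{lemma}
\begin{proof} Apply the inequalities on $I$ to $f(t) \cdot m^{-1/2} \sum_{j=1}^m e(j \ell t)$. The squared modulus of the second factor is a Fej\'er kernel and tends to $\ell^{-1}\sum_j \delta_{j/\ell}$ as $m \rightarrow \infty$.
\end{proof}

Let $x \notin \mathbb{N}$ and $k = \lceil x \rceil$. Take $n=1$ and $\ell$ slightly larger, or slightly smaller, than $k/x > 1$. A suitable interval of length $x$ then contains $k+1$, respectively $k-1$, points of $\ell^{-1}\mathbb{Z}$. Hence
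\begin{equation} \label{examples}
A(x) \leq x - x/k \qquad \mbox{and} \qquad B(x) \geq x + x/k.
\end{equation}
The Corollary follows from Theorem 1 and Lemma \ref{periodic} with $\ell = 1$ and $I = [1-\varepsilon, N+\varepsilon]$ or $I = [\varepsilon, N+1-\varepsilon]$, because \eqref{range} is an open condition and a matrix has the same norm as its transpose.

\subsection{An Identity for the Deficit.} We rescale so that the interval is $[0,k]$ and the separation is $\rho = x/k$; in all cases we consider, $\rho > 1/2$. Let $f(t) = \sum a_r e(\lambda_r t)$. By adding zero coefficients, we may assume that $(\lambda_r)_{r \in \mathbb{Z}}$ is an increasing $\rho$-separated sequence. For $\sigma = \pm 1$ we define
$$ \mathcal{D} = \sigma \left( (k+\sigma) \|a\|^2 - \int_0^k |f(t)|^2 dt \right).$$
In view of \eqref{examples}, the formula for $B$ is equivalent to $\mathcal{D} \geq 0$ for all such $f$ with $\sigma = 1$, and the formula for $A$ to the same statement with $\sigma = -1$. We write
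$$ \lambda_{r+1} - \lambda_r = 1 - h_r, \qquad \mu_r = \frac{|a_r|^2 + |a_{r+1}|^2}{2}, \qquad z_r = \re \big( a_{r+1}\overline{a_r}\, e(-k h_r/2) \big),$$
so that $k h_r \leq k-x < 1$, $|z_r| \leq \mu_r$ and $\sum \mu_r = \|a\|^2$. We also abbreviate
$$ s(t) = \frac{\sin^2 \pi t}{\pi^2}, \qquad u = t, \qquad v = k-t, \qquad q = \frac1u + \frac1v = \frac{k}{uv}.$$
Our starting point is a variant of Selberg's functions,
$$ M_{1} = s \cdot \Big( \sum_{j=0}^{k} \frac{1}{(t-j)^2} + \frac{k+1}{uv} \Big), \qquad M_{-1} = s \cdot \Big( \sum_{j=1}^{k-1} \frac{1}{(t-j)^2} + \frac{k-1}{uv} \Big) = M_1 - s q^2.$$
For $w>0$ let $y_j = 1/((w+j)(w+j+1))$, so that $\sum_{j \geq 0} y_j = 1/w$, and put
\begin{equation} \label{d}
d(w) = \frac12 \sum_{j \geq 0} y_j^2 = \sum_{j \geq 1} \frac{1}{(w+j)^2} + \frac{1}{2w^2} - \frac1w, \qquad 0 < d(w) \leq \frac{1}{2w^2(1+w)}.
\end{equation}
We extend $d$ to an odd function. Using $\sum_{j \in \mathbb{Z}} (t-j)^{-2} = 1/s(t)$ inside $[0,k]$, and \eqref{d} both inside and outside, one finds
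\begin{equation} \label{E}
\sigma (M_{\sigma} - \chi_{[0,k]}) = sE, \qquad \mbox{where} \qquad E = \frac{q^2}{2} - \sigma\big(d(u) + d(v)\big).
\end{equation}
If $t$ lies outside $[0,k]$, at distance $w$ from it, then
\begin{equation} \label{outside}
|q| = \sum_{j=0}^{k-1} y_j \qquad \mbox{and} \qquad d(u) + d(v) = -\frac12 \sum_{j=0}^{k-1} y_j^2.
\end{equation}
For $0 < g < 1$ we have $\int s(t)t^{-2}e(gt)dt = 1-g$ and $\int s(t) t^{-1} e(gt) dt = i/(2\pi)$, and both vanish for $g>1$. Therefore $\int M_{\sigma}(t)e(gt)dt$ equals $k+\sigma$ at $g=0$, vanishes for $|g| \geq 1$, and at $g = 1-h$ with $0 < \eta = kh < 1$ it equals
$$ e\Big(-\frac{kh}{2}\Big) \left( \frac{h \sin \pi (k+\sigma) h}{\sin \pi h} - \frac{(k+\sigma)\sin \pi k h}{\pi k} \right) = -\sigma\, e\Big(-\frac{kh}{2}\Big) W(h),$$
where
$$ W(h) = \frac{\sin \pi \eta}{\pi}\left( \frac{\phi(\eta)}{k} + \sigma \phi\Big(\frac{\eta}{k}\Big) \right), \qquad \phi(y) = 1 - \pi y \cot \pi y.$$
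We set $W(h) = 0$ for $h \leq 0$. Since $\phi$ is a power series in $y^2$ with positive coefficients and no constant term, $0 \leq \phi(\eta/k) \leq \phi(\eta)/k^2$. Thus
\begin{equation} \label{W}
0 \leq W(h) \leq \Big(1 + \frac1k\Big) \frac{J(\eta)}{k}, \qquad J(\eta) = \frac{\sin \pi \eta}{\pi} - \eta \cos \pi \eta = \int_0^{\eta} \pi y \sin \pi y \, dy.
\end{equation}
Since $2\rho > 1$, only neighbors interact in $\int M_{\sigma}|f|^2$, and \eqref{E} gives
\begin{equation} \label{deficit}
\mathcal{D} = \int_{\mathbb{R}} sE |f|^2 dt + 2 \sum_r W(h_r) z_r.
\end{equation}
The sum comes from the gaps shorter than 1. The integral, which is discarded in the classical argument, will pay for it.

\subsection{Nearest Neighbors.} Let $p \geq 0$ be integrable and symmetric about $k/2$, and suppose that
$$ P(h) = \int_{\mathbb{R}} p(t) \cos\big(2\pi h (t-k/2)\big) dt \qquad \mbox{vanishes for} \quad |h| \geq 2\rho - 1.$$
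We call such $p$ \emph{admissible}. We have $4\pi^2 s(t) = 2 - e(t) - e(-t)$ and $2\rho - 1 \leq \rho$, and frequencies that are not neighbors are at least $2\rho$ apart. Expanding $|f|^2$ therefore gives
\begin{equation} \label{neighbors}
\int_{\mathbb{R}} s p |f|^2 dt = \frac{1}{2\pi^2} \sum_r \big( P(0) \mu_r - P(h_r) z_r \big).
\end{equation}
Since $P(h) - 4\pi^2 W(h) \leq P(0)$ and $|z_r| \leq \mu_r$, it follows that
\begin{equation} \label{key}
\int_{\mathbb{R}} s p |f|^2 dt + 2 \sum_r W(h_r) z_r \geq \sum_r \mu_r \min\left\{0, \frac{P(0) + P(h_r)}{2\pi^2} - 2W(h_r) \right\}.
\end{equation}
Terms with $h_r \leq 0$ vanish. So $\mathcal{D} \geq 0$ as soon as there is an admissible $p \leq E$ with
\begin{equation} \label{criterion}
P(0) + P(h) \geq 4\pi^2 W(h) \qquad \mbox{for} \quad 0 < kh \leq k-x.
\end{equation}

\begin{lemma} \label{minorant} Let $1 \leq m < k$ be integers and $p(t) = \frac18 \sin^2(\pi m t/k)\, q^2$. Then $p \leq E$ for both signs $\sigma$. With $\eta = k|h|$, we have $P(h) = 0$ for $\eta \geq m$ and
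$$ P(h) = \frac{\pi^2}{4k} \big( m \cos \pi \eta + J(\eta) \big) \qquad \mbox{for} \quad \eta \leq m.$$
\end{lemma}
\begin{proof} The formula follows from $q^2 = u^{-2} + v^{-2} + 2q/k$ and the two Fourier transforms above. Next, for $w > 0$,
\begin{equation} \label{sine}
\sin^2(\pi m w/k) \leq 2 - \frac{2}{(1+w)^2} \leq \frac{4w}{1+w}.
\end{equation}
Indeed, the middle term is at least 1 for $w \geq \sqrt2 - 1$. For smaller $w$ it is at least $(\sqrt2+1)w \geq 3\pi w/4$ by concavity, and $\sin^2 y \leq 3y/4$ for all $y \geq 0$. Note that $\sin^2(\pi m u/k) = \sin^2(\pi m v/k)$. Inside $[0,k]$, \eqref{d} gives
\begin{equation} \label{inside}
E \geq \frac{1}{uv} + \frac{1}{2u^2} \cdot \frac{u}{1+u} + \frac{1}{2v^2}\cdot \frac{v}{1+v},
\end{equation}
which is at least $p$ by \eqref{sine}. Outside we use \eqref{outside}. Since $y_j$ decreases, so does $\sum_{j<k} y_j^2 / (\sum_{j<k} y_j)^2$ as a function of $k$, and for $k=2$ it equals $(1+(1+w)^{-2})/2$. Thus $E \geq q^2(1-(1+w)^{-2})/4 \geq p$.
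\end{proof}

\subsection{Proof of Theorem 1.} It remains to check \eqref{criterion}. For $0 \leq \eta \leq 1$,
$$ J(\eta) \leq \pi^2\eta^3/3 \qquad \mbox{and} \qquad J(\eta) \leq \sin^2(\pi \eta/2).$$
The second bound holds because the difference of the two sides vanishes at $0$ and $1$ and has derivative $\pi(1/2 - \eta)\sin \pi \eta$.

Let $k \geq 2$. The function of Lemma \ref{minorant} is admissible if $m \leq k - 2(k-x)$, and by \eqref{W} it satisfies \eqref{criterion} if
$$ 2m \cos^2(\pi \eta/2) \geq (15 + 16/k) J(\eta) \qquad \mbox{for} \quad 0 < \eta \leq k-x.$$
If $k-x < 1/5$, take $m = k-1$: the left side exceeds 1 and the right side is at most $23\pi^2/375 < 1$. If $k - x < 1 - 2/\sqrt{k}$, then $k \geq 5$ and we take $m = k-2$. Now
$$ 2m \cot^2 \frac{\pi \eta}{2} \geq 2(k-2) \tan^2 \frac{\pi}{\sqrt{k}} \geq 2\pi^2 \Big(1 - \frac2k\Big)\Big(1 + \frac{2\pi^2}{3k}\Big) \geq 2\pi^2 > 15 + \frac{16}{k}.$$

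Finally, let $k=1$ and $x > 4/5$. Only $\sigma = 1$ needs a proof. Put $y = t - 1/2$. By \eqref{outside} and \eqref{inside}, which also hold for $k=1$, we have $E = (y^2 - 1/4)^{-2}$ for $|y| > 1/2$ and $E \geq 4$ for $|y| < 1/2$. We take
$$ p = \frac38 g^2, \qquad g(y) = \frac{\cos(3\pi y/5)}{y^2 - 25/36}, \qquad \mbox{so that} \quad |g(y)| \leq \frac{3\pi/5}{|y| + 5/6}.$$
Then $p \leq 2$ everywhere. For $|y| \geq 1/2$ we have $(y^2 - 1/4)|g| \leq 1 + 4|g|/9 \leq 1 + \pi/5 < \sqrt{8/3}$. Hence $p \leq E$. With $\nu = 3/5$, the function $g$ is $-2\pi\nu$ times the Fourier transform of $\cos(\pi \xi/\nu)\chi_{[-\nu/2,\nu/2]}(\xi)$. So $p$ is admissible and
$$ P(h) = \frac{3\pi^2\nu^3}{4} \left( \Big(1 - \frac{h}{\nu}\Big) \cos \frac{\pi h}{\nu} + \frac{1}{\pi} \sin \frac{\pi h}{\nu} \right), \qquad 0 \leq h \leq \nu.$$
For $0 < h \leq 1/5$ we get $P(0) + P(h) \geq 4P(0)/3 = 0.216\pi^2$, while $4\pi^2 W(h) \leq 8\pi^4/375 < 0.211\pi^2$. \qed

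\medskip

Why is this better than the optimal band-limited majorant? A majorant of $\chi_{[0,k]}$ with spectrum in $[-\rho,\rho]$ and integral $k+1$ would, by Poisson summation, have a double zero at every integer outside $[0,k]$. That is too many zeros for a function of exponential type $2\pi\rho < 2\pi$. The same applies to minorants when $k \geq 2$.

\section{Proof of Theorem 2}

We keep the normalization of \S 3.2, so $\rho = 1 - (1-\theta)/k$. The two endpoints of $[0,k]$ play symmetric roles: with
$$ b_r = \overline{a_r e(k\lambda_r)} \qquad \mbox{we have} \qquad |f(k-v)| = \Big| \sum_r b_r e(\lambda_r v) \Big|.$$
In the extremal case both $(a_r)$ and $(b_r)$ are nearly constant. A gap of minimal length saves about $1/k$ in length but forces a jump of $2\pi\theta$ in the phase of $a_rb_r$. We will see that the cheapest way of absorbing this jump costs $\pi^2\theta^2/G$. Comparing the two numbers gives $c_*$.

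\subsection{Below the Threshold.} Fix $c>0$ with $c_* - \varepsilon < c < c_*$, and then $n \geq 2$ with
$$ G_n := \frac1n \sum_{j=1}^{n-1} \gamma(j/n) > \pi^2c^2.$$
Put $\tau = c/\sqrt{k}$; implied constants may depend on $c$ and $n$. We expand $n$-periodic sequences as $a_r = \sum_{j=0}^{n-1} \widehat{a}_j e(jr/n)$. Let $X$ be the real $n$-periodic sequence of mean zero with
$$ X_{r+1} - X_r = \frac{1}{nG_n} \sum_{j=1}^{n-1} \gamma(j/n) e(jr/n), \qquad \mbox{and let} \qquad \lambda_r = r + \frac{\tau X_r - \lceil r/n \rceil}{k}.$$
This set has period $\ell = n - 1/k$. One gap per period equals $1 - (1-\tau)/k$ and the others are $1 + O(\tau/k)$, so all are strictly larger than $\rho$. Moreover $k\ell \in \mathbb{N}$ and $e(k\lambda_r) = e(\tau X_r)$.

For $f = \sum_{r=1}^n a_r e(\lambda_r t)$, let $S = \ell^{-1} \sum_j |f(j/\ell)|^2$, where $0 \leq j \leq k\ell$ if $\sigma = 1$ and $0 < j < k\ell$ if $\sigma = -1$. Suppose the formula in \eqref{main} belonging to $\sigma$ were true. Since the gaps exceed $\rho$, we may rescale slightly and apply Lemma \ref{periodic} to $[-\sigma\varepsilon', k + \sigma\varepsilon']$. Letting $\varepsilon' \rightarrow 0$ gives
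\begin{equation} \label{false}
\sigma (S - k\|a\|^2) \leq \|a\|^2.
\end{equation}
Summing the geometric series in $j$, we find $2\ell(S - k\|a\|^2) = Q(a) + Q(b)$ with
$$ Q(a) = i \sum_{r \neq r'} a_r \overline{a_{r'}} \cot \frac{\pi(\lambda_r - \lambda_{r'})}{\ell} + \sigma \Big| \sum_r a_r \Big|^2.$$
The first sum vanishes on constants, by antisymmetry. If $a_r = 1 + O(\tau)$, we may therefore replace $\lambda_r/\ell$ by $r/n$ at a cost of $O(\tau/k) = O(\tau^3)$. The identity $\sum_{r=1}^{n-1} \cot(\pi r/n) \sin(2\pi jr/n) = n - 2j$, valid for $0<j<n$, then gives
$$ \sigma Q(a) = n \|a\|^2 - 2n^2 \sum_{j=1}^{n-1} w_j |\widehat{a}_j|^2 + O(\tau^3), \qquad w_j = \frac12 - \sigma\Big(\frac{j}{n} - \frac12\Big),$$
and likewise for $b$. We choose $\widehat{a}_0 = 1$ and $\widehat{a}_j = -2\pi i \tau (1-w_j) \widehat{X}_j$. Then $|\widehat{b}_{n-j}| = 2\pi\tau w_j |\widehat{X}_j| + O(\tau^2)$. Since $w_{n-j} = 1 - w_j$ and $|\widehat{X}_j| = \gamma(j/n)/(2nG_n \sin(\pi j/n))$,
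$$ \sum_{j=1}^{n-1} w_j \big(|\widehat{a}_j|^2 + |\widehat{b}_j|^2\big) = 4\pi^2\tau^2 \sum_{j=1}^{n-1} \frac{j}{n}\Big(1 - \frac{j}{n}\Big) |\widehat{X}_j|^2 + O(\tau^3) = \frac{\pi^2\tau^2}{nG_n} + O(\tau^3).$$
Using $\|b\|^2 = \|a\|^2 = n + O(\tau^2)$, we arrive at
$$ \sigma(S - k\|a\|^2) = \frac{n}{\ell}\Big( \|a\|^2 - \frac{\pi^2\tau^2}{G_n} \Big) + O(\tau^3) = \|a\|^2 + \frac1k \Big( 1 - \frac{\pi^2c^2}{G_n} \Big) + O(k^{-3/2}).$$
This contradicts \eqref{false} for large $k$. Together with \eqref{examples}, this proves the second half of Theorem 2.

\subsection{A Test Function at the Endpoints.} For the first half we have to use essentially all of the weight $E$ in \eqref{deficit}. With $E_0(u) = 1/(2u^2) - \sigma d(u)$, we have
\begin{equation} \label{E0}
E = E_0(u) + E_0(v) + \frac{1}{uv}, \qquad \frac{1}{2|u|(1+|u|)} \leq E_0(u) \leq \frac{1}{u^2}.
\end{equation}
By \eqref{d}, $1/E_0$ is continuous, smooth on each of the two closed half-lines, and it and its derivatives are $O(1+u^2)$. We write $\widehat{L}(u) = \int L(y)e(-uy)dy$.

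\begin{lemma} \label{test} For every $\kappa>0$ there are $U \geq 1$ and $L \in C_c^{\infty}(\mathbb{R})$, with $L(0) = 1$ and $L = 0$ at all other integers, such that
$$ \omega(u) = \frac{E_0(u)}{1 + u^2/U^2}, \qquad \Gamma(y) = 4\pi^2 \int_{\mathbb{R}} \frac{|\widehat{L}(u)|^2}{\omega(u)} e(yu) du$$
satisfy $\Gamma(y) = O((1+|y|)^{-2})$ and $\sum_{n \in \mathbb{Z}} \max\{0, \re \Gamma(n)\} \leq 2G + \kappa$.
\end{lemma}
\begin{proof} For $0<\xi<1$, the first formula in \eqref{d} gives
$$ \sum_{n \in \mathbb{Z}} d(\xi+n) = \frac12 \sum_{j \in \mathbb{Z}} \frac{j+1}{(\xi+j)^2(\xi+j+1)^2} = \frac{1/2 - \xi}{s(\xi)}.$$
Here we wrote $j+1 = (\xi+j+1/2) + (1/2-\xi)$; the first part telescopes to 0. Hence
$$ \sum_{n \in \mathbb{Z}} (sE_0)(\xi+n) = \Pi(\xi) := 1/2 + \sigma(\xi - 1/2).$$
Extend $\Pi$ periodically and let $F_0 = sE_0/\Pi$, so that $\sum_n F_0(u+n) = 1$. The function $s/\Pi$ is Lipschitz. So $F_0$ and $F_0'$ are $O(u^{-2})$ away from 0, and near 0 the function $F_0 = 1 - \sum_{n \neq 0} F_0(\cdot + n)$ is Lipschitz as well. Thus $F_0$ lies in the Sobolev space $\mathcal{X} = \{F : (1+|u|)F \in H^1(\mathbb{R})\}$. The map
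$$ F \mapsto 4\pi^2 \sum_{n \in \mathbb{Z}} \frac{|F(\cdot+n)|^2}{E_0(\cdot+n)}$$
is continuous from $\mathcal{X}$ to $H^1(\mathbb{R}/\mathbb{Z})$, because $H^1$ of a unit interval is an algebra. It is therefore continuous into the absolutely convergent Fourier series. The image of $F_0$ is $4\sin^2(\pi\xi)/\Pi(\xi)$, whose even part is $2\gamma$. The mean of $\gamma$ is $G$, and for $n \geq 1$
$$ \int_0^1 \gamma(\xi) \cos(2\pi n \xi) d\xi = \int_0^1 \frac{2\sin^2(\pi\xi) \cos(2\pi n\xi)}{\xi} d\xi = \Big( \int_n^{n+1} - \int_{n-1}^{n} \Big) \frac{\sin^2\pi y}{y} dy < 0.$$
So the sum in the statement equals $2G$ when $\widehat{L} = F_0$ and $\omega = E_0$.

Now approximate $F_0$ in $\mathcal{X}$ by Fourier transforms $F$ of functions in $C_c^{\infty}$, and replace $F$ by $F + (1 - \sum_n F(\cdot+n))\widehat{L_1}$, where $L_1 \in C_c^{\infty}(-1,1)$ is fixed and $L_1(0) = 1$. This operation is continuous on $\mathcal{X}$ and fixes $F_0$. By Poisson summation, it produces the transform of some $L \in C_c^{\infty}$ with the required values at the integers. Once $L$ is fixed, $\widehat{L}$ is a Schwartz function, so the effect of replacing $1/E_0$ by $1/\omega$ tends to 0 as $U \rightarrow \infty$. The decay of $\Gamma$ follows from two integrations by parts on each half-line.
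\end{proof}

\subsection{Splitting the Weight.} From now on $\kappa$ is small and $C$ denotes absolute constants.

\begin{lemma} \label{split} Given $\kappa$ and $\omega$ as above, for all large $k$ there is an admissible $p_1$ with
$$ E \geq (1 - C\kappa)\big(\omega(u) + \omega(v) + p_1\big) \qquad \mbox{and} \qquad \liminf_{k \rightarrow \infty, \, \eta \rightarrow 1} k\big(P_1(0) + P_1(\eta/k)\big) \geq 2\pi^2.$$
\end{lemma}
\begin{proof} By approximating $e^{-y^2}$, we find a real, even, band-limited Schwartz function $\psi$ with $\psi(0) = 1$, $|1 - \psi| \leq 1+\kappa$ and $|1 - \psi + y\psi'| \leq 1+\kappa$. Put
$$ \zeta(u) = \frac{1 - \psi(u/V)}{u}, \qquad p_1 = \frac12 \big(\zeta(u) + \zeta(v)\big)^2.$$
For large $V$ the spectrum of $p_1$ lies in $[-1/2,1/2]$, so $p_1$ is admissible. The function $\zeta$ is odd, $|\zeta| \leq (1+\kappa)/|u|$ and $|\zeta'| \leq (1+\kappa)/u^2$. These bounds give $p_1 \leq (1+\kappa)^2q^2/2$ inside and outside $[0,k]$, respectively.

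Let $w = \min\{|u|,|v|\}$ and suppose first that $w \geq Y$ and $k \geq Y$. By \eqref{d} and \eqref{outside}, where $y_0/|q| \leq 1/k + 1/w$, we have $|d(u) + d(v)| \leq q^2/Y$. Also $|q| \geq Y/(2w^2)$, so $\omega(u) + \omega(v) \leq 2U^2/w^4 \leq 8U^2q^2/Y^2$. The inequality follows once $Y = Y(\kappa,U)$ is large. If instead $|u| \leq Y$, then \eqref{E0} shows $p_1 \leq \kappa E_0(u)$ for large $V = V(\kappa, Y)$, because $\|\zeta\|_{\infty} = O(1/V)$. It also shows $1/|uv| \leq \kappa E_0(u)$ for large $k$. Since $\omega \leq E_0$, the inequality follows again. The case $|v| \leq Y$ is symmetric. Finally,
$$ k\big(P_1(0) + P_1(\eta/k)\big) = \int_{\mathbb{R}} \big(k\zeta(ky) + k\zeta(k-ky)\big)^2 \cos^2\big(\pi\eta(y-1/2)\big) dy.$$
By Fatou's lemma, the lower limit is at least $\int_{\mathbb{R}} \sin^2(\pi y) y^{-2}(1-y)^{-2}dy = 2\pi^2$.
\end{proof}

\subsection{Above the Threshold.} Increasing $\rho$ only removes competitors, so we may assume $\theta = c/\sqrt{k}$ with $c = c_* + \varepsilon$. We fix $\kappa$, small in terms of $\varepsilon$, and the objects of the last two lemmas. Constants in $O(\cdot)$ and $o(1)$ may depend on these but not on $k$, $(\lambda_r)$ or $(a_r)$.

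\emph{Step 1: only the shortest gaps matter.} Let $p_0$ be the function of Lemma \ref{minorant} with $m = \lfloor k/2 \rfloor$, and write \eqref{neighbors} as $\int sp_0|f|^2 = \sum_r S_r$, where $S_r \geq 0$ is the $r$-th term. Lemmas \ref{minorant} and \ref{split} give
$$ E \geq \kappa p_0 + (1 - C\kappa)\big(\omega(u) + \omega(v)\big) + p, \qquad p = \kappa p_0 + (1-C\kappa)p_1.$$
We apply \eqref{key} to $p$. Put $\theta_r = 1 - kh_r \geq \theta$ and call $r$ \emph{critical} if $\theta_r \leq C_0/\sqrt{k}$. If $h_r > 0$, then Lemma \ref{minorant} gives $P(0) + P(h_r) \geq \kappa\theta_r^2/C$, while $W(h_r) \leq (1+1/k)/k$. So for $C_0 = C_0(\kappa)$ large, only critical indices contribute to \eqref{key}. For these, Lemma \ref{split} gives $P(0) + P(h_r) \geq (1-C\kappa)2\pi^2/k$. Writing
$$ \mathcal{E}(a) = \int_{\mathbb{R}} s(u)\omega(u) \Big| \sum_r a_r e(\lambda_r u) \Big|^2 du,$$
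we obtain from \eqref{deficit}
\begin{equation} \label{balance}
\mathcal{D} \geq \kappa \sum_r S_r + (1-C\kappa)\big(\mathcal{E}(a) + \mathcal{E}(b)\big) - \frac{1+C\kappa}{k} \sum_{r~\mathrm{critical}} \mu_r.
\end{equation}

\emph{Step 2: irregular surroundings pay for themselves.} Let $K(y) = L(y-1) - L(y)$. Choose an integer $R$ so that $K$ is supported in $[-R/2,R/2]$ and $\sum_{|j|>R} \sup_{|y| \geq |j|/2} |\Gamma(y)| \leq \kappa$. Call a critical index $r$ \emph{regular} if
$$ \sum_{|j-r| \leq R} S_j < \frac{2(2R+1)}{\kappa} \cdot \frac{\mu_r}{k}.$$
The other critical indices have $\sum \mu_r/k \leq (\kappa/2)\sum_j S_j$, so their contribution to \eqref{balance} is absorbed by its first term. Let $\mathfrak{m}$ be the sum of $\mu_r$ over the regular indices; we may assume $\mathfrak{m} > 0$. Since $c > c_*$ and $\kappa$ is small, it suffices to prove
\begin{equation} \label{goal}
\mathcal{E}(a) + \mathcal{E}(b) \geq (1 - C\kappa) \frac{c^2}{c_*^2} \cdot \frac{\mathfrak{m}}{k}.
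\end{equation}
By Lemma \ref{minorant}, $P_0(h_j)/P_0(0) = t_j \cos(\pi k h_j) + O(1/k)$ with $t_j = \max\{0, 1 - k|h_j|/m\}$. Moreover $|a_{j+1} - a_j|^2 + |b_{j+1} - b_j|^2 = 4(\mu_j - z_j\cos \pi k h_j) \leq 8\mu_j$. Writing $\mu_j - t_jz_j\cos \pi k h_j = (1-t_j)\mu_j + t_j(\mu_j - z_j \cos \pi k h_j)$, we see that
$$ |a_{j+1} - a_j|^2 + |b_{j+1} - b_j|^2 + \min\{1,|h_j|\}\mu_j \leq C(S_j + \mu_j/k).$$
Starting at a regular index $r$ and moving outward one step at a time, we get
\begin{equation} \label{flat}
\frac{a_j}{a_r} = 1 + O(k^{-1/2}), \quad \frac{b_j}{b_r} = 1 + O(k^{-1/2}), \quad \lambda_j - \lambda_r = j - r + O(1/k)
\end{equation}
for all $|j-r| \leq R$.

\emph{Step 3: the cost of the phase jumps.} Consider
$$ \Lambda(a) = \sum_{r~\mathrm{regular}} \overline{a_r} \sum_j a_j K(\lambda_j - \lambda_r) = \sum_{r~\mathrm{regular}} \overline{a_r}(a_{r+1} - a_r) + O(\mathfrak{m}/k),$$
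where we used \eqref{flat}, and define $\Lambda(b)$ in the same way. Since $e(k\lambda_{r+1} - k\lambda_r) = e(\theta_r)$,
$$ \im\big(\overline{a_r}a_{r+1} + \overline{b_r}b_{r+1}\big) = \im\big( \overline{a_r}a_{r+1}(1 - e(\theta_r)) \big) = -(2\pi + o(1))\theta_r\mu_r.$$
All these terms have the same sign, so
$$ |\Lambda(a)| + |\Lambda(b)| \geq (2\pi - o(1))\theta\mathfrak{m}.$$
On the other hand, $K(y) = \int \widehat{K}(u)e(uy)du$ and $|\widehat{K}|^2 = 4\pi^2 s|\widehat{L}|^2$. The Cauchy--Schwarz inequality gives
$$ |\Lambda(a)|^2 \leq \mathcal{E}(a) \sum_{r,r'~\mathrm{regular}} a_r\overline{a_{r'}}\,\Gamma(\lambda_r - \lambda_{r'}).$$
The terms with $|r-r'|>R$ contribute at most $(\kappa + o(1))\mathfrak{m}$ to the double sum. By \eqref{flat}, each of the others has real part $\mu_r(\re \Gamma(r-r') + o(1))$. By Lemma \ref{test}, the double sum is at most $(2G + 3\kappa)\mathfrak{m}$. The same holds for $b$, and therefore
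$$ (2\pi - o(1))^2\theta^2\mathfrak{m}^2 \leq 2(2G+3\kappa)\,\mathfrak{m}\, \big(\mathcal{E}(a) + \mathcal{E}(b)\big).$$
Since $\theta^2 = c^2/k$ and $G = \pi^2c_*^2$, this is \eqref{goal}. \qed

\section{Proof of Theorem 3}

By duality, $B(x)$ is the supremum of $\sum_r |F(\lambda_r)|^2$ over $1$-separated sets and functions $F$ with $\|F\|_{L^2} = 1$ and spectrum in $[-x/2,x/2]$. Treating real and imaginary parts separately, we may assume that $F$ is real. Note that $\|F^{(j)}\|_{L^2} \leq (\pi x)^j$. The idea is that a Riemann sum for $F^2$ can only beat the integral by stepping over the zeros of $F$.

\subsection{A Sum over Zeros.}

\begin{lemma} \label{zeros} For such $F$, the real zeros $z$ satisfy $\sum_z F'(z)^2 \leq 2\pi^2x^3$.
\end{lemma}
\begin{proof} The function $F(y)/(y-z)$ also has spectrum in $[-x/2,x/2]$, so
$$ F'(z)^2 \leq x \int_{\mathbb{R}} \frac{F(y)^2}{(y-z)^2}dy.$$
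By Hadamard's factorization (see \cite{boas}), $F'^2 - FF'' = F^2 \sum (y-z)^{-2}$, the sum running over all complex zeros. Let $\varphi(y) = \sum \beta/((y-\alpha)^2 + \beta^2)$, summed over the zeros $\alpha + i\beta$ with $\beta>0$. A pair $\alpha \pm i\beta$ contributes at least $-2\beta^2/((y-\alpha)^2+\beta^2)^2$ to $\sum (y-z)^{-2}$, so all of them together contribute at least $-2\varphi^2$. Integrating,
$$ \sum_{z~\mathrm{real}} F'(z)^2 \leq x \int_{\mathbb{R}} \big(F'^2 - FF'' + 2\varphi^2F^2\big) dy = 2x \int_{\mathbb{R}} \big(F'^2 + \varphi^2F^2\big) dy.$$
We now use the classical device of reflecting zeros. Multiplying $F$ by finitely many of the factors $(y - \alpha + i\beta)/(y - \alpha - i\beta)$ gives an entire function $\widetilde{F}$ of the same exponential type and the same modulus on $\mathbb{R}$. It satisfies $|\widetilde{F}'|^2 = F'^2 + 4\widetilde{\varphi}^2F^2$, where $\widetilde{\varphi}$ is the corresponding partial sum of $\varphi$. Since $\|\widetilde{F}'\|_{L^2} \leq \pi x$, monotone convergence bounds the last integral by $\pi^2x^2$.
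\end{proof}

\subsection{The Upper Bound.} Let $H$ be obtained from $F^2$ by the Fourier multiplier $\pi\xi/\sin \pi\xi$. Then $F(y)^2 = \int_{y-1/2}^{y+1/2} H$ and $\int H = 1$. The unit intervals around the $\lambda_r$ do not overlap, so
$$ \sum_r F(\lambda_r)^2 \leq \int_{\mathbb{R}} H_+ = 1 + \int_{\mathbb{R}} (-H)_+.$$
Expanding the multiplier on $[-1/2,1/2]$, we see that $H - F^2 + (F^2)''/24$ is the convolution of $(F^2)''''$ with a fixed Schwartz function and has $L^1$ norm $O(x^4)$. Put $\kappa = x^{1/3}$. Using $|FF''| \leq \kappa F^2 + F''^2/\kappa$, we get
$$ \int_{\mathbb{R}} (-H)_+ \leq \int_{\mathbb{R}} \Phi_+ + O(x^{11/3}), \qquad \Phi = \frac{F'^2}{12} - (1-\kappa)F^2.$$
Let $\Omega(y)$ be the maximum of $|F''|$ on $[y-1,y+1]$. By the Sobolev inequality on this interval, $\int \Omega^2 = O(\|F''\|_{L^2}^2 + \|F'''\|_{L^2}^2) = O(x^4)$. The points where $\kappa|F'| < \Omega$ thus contribute $O(x^{10/3})$ to $\int \Phi_+$.

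At any other point with $\Phi(y)>0$, we have $|F(y)| < |F'(y)|/2$, and $F' = (1+O(\kappa))F'(y)$ on $[y-1,y+1]$. So this interval contains a zero $z$ of $F$, and
$$ \Phi(y) \leq F'(z)^2 \Big( \frac{1}{12} - (y-z)^2 + O(\kappa) \Big).$$
Since $\int (1/12 - y^2)_+dy = 1/(18\sqrt3)$, Lemma \ref{zeros} gives
$$ B(x) \leq 1 + \Big( \frac{1}{18\sqrt3} + O(\kappa) \Big) 2\pi^2x^3 + O(x^{10/3}) = 1 + \frac{\pi^2x^3}{9\sqrt3} + O(x^{10/3}).$$

\subsection{The Lower Bound.} Let $g = 1/\sqrt3$ and let $n$ be the least integer with $\ell = n + g > 1/x$. We apply Lemma \ref{periodic} to $\{1, \dots, n\} + \ell\mathbb{Z}$ and an interval of length $x$ containing $0$ and $1/\ell$. The maximum of $|f(0)|^2 + |f(1/\ell)|^2$ over $\|a\| = 1$ is $n + |\sum_{r=1}^n e(r/\ell)|$. Since $1/\ell = x + O(x^2)$,
$$ B(x) \geq \frac{1}{\ell}\Big( n + \frac{\sin(\pi g/\ell)}{\sin(\pi/\ell)} \Big) = 1 + \frac{\pi^2g(1-g^2)}{6\ell^3} + O(\ell^{-5}) = 1 + \frac{\pi^2x^3}{9\sqrt3} + O(x^4).$$
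It remains to pass to \eqref{sieve}. Lemma \ref{periodic} with $\ell=1$ shows that $\Delta = \delta^{-1}B(N\delta)$ is valid. Conversely, fix $x$ and a finite $1$-separated set, and take $\delta = x/N$ and $\alpha_r = \delta\lambda_r$. As $N \rightarrow \infty$, the sums $\delta \sum_{n \leq N} |f(n\delta)|^2$ converge to $\int_0^x |f|^2$. So any valid $\Delta$ has $\liminf \delta\Delta \geq B(x)$, and the coefficient cannot be lowered. \qed

\end{document}
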